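\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dg}{\dagger}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The most stable states of lossy Bose-Hubbard lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interacting bosons are studied on an arbitrary finite connected lattice in
which some wells lose particles. We prove that the smallest decay rate of the
non-hermitian $N$-particle Hamiltonian lies between the orders $N^{1/2-2D}$ and
$N^{1-2D}$, where $D$ is the largest distance of a well from the losses. The
upper order is exact whenever no two wells at distance $D$ are neighbours, and
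the lower order is attained on a triangle. If only one well has distance $D$,
the most stable state is a breather in that well, and we obtain its rate with
the exact prefactor. This breather is also, to leading order, the most slowly
decaying initial state of the full Master equation.
\end{abstract}

\section{Introduction}

Local particle loss acts as a filter on a quantum many-body system: after some
time, only states that keep their particles away from the leaks remain. For
condensates in optical lattices, the survivors are often discrete breathers,
with almost all atoms in one well. Their formation has been seen in mean-field
simulations \cite{LFO} and beyond \cite{W11,KWW}. Wimberger, Parra-Murillo and
Kordas \cite{WPK} proposed to find them from the spectrum of an effective
non-hermitian Hamiltonian. Diagonalising a triple well with two leaky sites
numerically, they found that the breather has the smallest decay rate and is
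separated from all other states by a gap.

The closest rigorous results known to us concern classical chains. Eckmann and
Wayne \cite{EW} determined the slow decay of solutions that start near a
breather of the discrete nonlinear Schr\"odinger chain, weakly damped at the
opposite end. Their rate has the same power law as the quantum breather below.
Related slow dissipation occurs for anharmonic oscillators \cite{HM}. For
rotator chains, the dissipation has been bounded from below near a breather
\cite{CEW} and, through a strict Lyapunov function, at high energy in general
\cite{DLS}.

To identify the most stable state, however, one must control all competitors,
and on a general lattice no classical argument can do this. If a symmetric
lattice leaks at its centre, antisymmetric mean-field solutions never decay,
however strong the interaction \cite{KWW}. Such dark states also exist for free
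bosons \cite{KH}. In this paper we show that quantum phase diffusion \cite{LY}
removes all dark states at large particle number, and we quantify this effect.
We thereby prove the large-$N$ form of the observation of \cite{WPK} and extend
it to every finite lattice with a single well farthest from the losses. For all
other lattices we determine the exponent of the smallest rate either exactly or
to within one half.

\section{A lossy Bose-Hubbard lattice of arbitrary shape}

\subsection{Motivation}

Consider $L$ sites with hopping amplitudes $J_{jk}=J_{kj}\ge0$, $J_{jj}=0$. Two
sites are neighbours if $J_{jk}>0$, and the resulting graph is assumed to be
connected. With a real $U\ne0$ and loss rates $\gamma_j\ge0$, put
\[
H=H_0+V,\quad H_0=\frac U2\sum_j n_j(n_j-1),\quad
V=-\sum_{j,k}J_{jk}a_j^\dg a_k,\quad \Lambda=\sum_j\gamma_jn_j .
\]
The effective Hamiltonian and the Master equation are
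\begin{equation}\label{master}
K=H-\tfrac i2\Lambda,\qquad
\dot\rho=\mathcal L\rho=-i(K\rho-\rho K^\dg)+\sum_j\gamma_ja_j\rho a_j^\dg .
\end{equation}
An eigenvalue $z$ of $K$ has the decay rate $\Gamma=-2\Im z$, which equals
$\av\Lambda$ in a normalised eigenvector. We denote the rates in the
$N$-particle sector by $\Gamma_1\le\Gamma_2\le\dots$.

We assume that some, but not all, sites are lossy. Let $d(j)$ be the graph
distance from $j$ to the lossy sites, and let $D=\max_jd(j)\ge1$. A site $v$
with $d(v)=D$ is called \emph{remote}. Define
\begin{equation}\label{kappa}
\kappa_v=U^{-2D}\sum_s\gamma_s\big((J^D)_{sv}\big)^2,\qquad
\kappa=\min_{v\text{ remote}}\kappa_v>0 .
\end{equation}

The amplitude of a breather falls by a factor of order $J/(UN)$ per site, which
suggests the rate $\kappa_vN^{1-2D}$. Several breathers might do better by
interfering destructively at the leaks. This needs well-defined relative
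phases, whereas the interaction produces a phase variance of order $|U|t$ in a
time $t$. Hopping between occupied wells can counteract this only after a time
of order $N^{-1/2}$. Interference should therefore gain at most a factor
$N^{-1/2}$. The proofs below make this picture precise.

\subsection{Decay rates and lifetimes}

Throughout, the lattice, $J$, $U$ and $\gamma$ are fixed and $N\to\infty$.
Constants $c,C>0$ do not depend on $N$.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(a)] On every lattice, for all large $N$,
\[
cN^{1/2-2D}\le\Gamma_1\le\big(\kappa+O(N^{-1})\big)N^{1-2D}.
\]
\item[(b)] If no two remote sites are neighbours, then
$\Gamma_1\ge cN^{1-2D}$ for large $N$.
\item[(c)] If there is only one remote site $v$, then
$\Gamma_1=(\kappa+o(1))N^{1-2D}$. Moreover, normalised eigenvectors with
$\Gamma=o(N^{5/2-2D})$ satisfy $\av{n_v}/N\to1$.
\item[(d)] On the triangle with unit hopping, one lossy site and $U<0$, one has
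$cN^{-3/2}\le\Gamma_1\le CN^{-3/2}$ for large $N$. Here $D=1$, so the lower
exponent in (a) is attained.
\end{enumerate}
\end{theorem}

Part (b) covers every bipartite lattice with one lossy site, in particular
chains, square lattices and cubic lattices with open boundaries. In case (c),
eigenstates with a fixed fraction of their atoms outside $v$ decay faster than
the breather by a factor of at least $cN^{3/2}$.

The triple well of \cite{WPK} has unit hopping, $\gamma_1=\gamma_3=\gamma$ and
$\gamma_2=0$. For either boundary condition we obtain
\[
\Gamma_1=\frac{2\gamma}{U^2N}(1+o(1)),\qquad
\Gamma_2-\Gamma_1\ge\gamma-2\Gamma_1 .
\]
Indeed, $\Gamma_1+\Gamma_2$ is the trace of $\Lambda=\gamma(N-n_2)$ over a
two-dimensional invariant subspace of $K$. This trace is at least $\gamma$,
because $\Lambda$ has a one-dimensional kernel.

The operator $K$ describes only the evolution between two losses. Our second
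result follows the system through a macroscopic number of them.

\begin{theorem}\label{T2}
Suppose that $v$ is the only remote site. Put
\[
T_N=\frac{N^{2D}}{2D\kappa},\qquad \nu(\tau)=\max(1-\tau,0)^{1/(2D)},
\]
and let $M(t)$ be the particle number measured in the solution $\rho(t)$ of
\eqref{master}. For all $\tau,\epsilon>0$,
\[
\operatorname{Prob}\big[M(\tau T_N)>(\nu(\tau)+\epsilon)N\big]\to0
\]
uniformly over all $N$-particle initial states. If initially all $N$ particles
are in the well $v$, then $M(\tau T_N)/N\to\nu(\tau)$ in probability.
\end{theorem}

\subsection{Observing distant wells from a lossy one}

Put $h=1/N$, $b_j=\sqrt h\,a_j$ and $x_j=b_j^\dg b_j=n_j/N$. A
\emph{polynomial} is a finite linear combination, with coefficients independent
of $N$, of terms $h^kw$, where $w$ is a normally ordered monomial in the
$b_j,b_j^\dg$. Polynomials are $O(1)$ on states with $O(N)$ particles, and they
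commute modulo $h$. The \emph{charge} $m\in\mathbb Z^L$ of $w$ counts the
factors $b_j$ minus the factors $b_j^\dg$, so that $wf(n)=f(n+m)w$. In
particular, $[w,f(x)]=O(h)$ for smooth $f$.

The derivation $\delta X=h[X,K]$ splits as $\delta=\delta_0+h\delta_1$, with
\[
\delta_0w=\Big(U\,m\cdot x+\frac{hU}2\sum_jm_j(m_j-1)\Big)w,\qquad
\delta_1b_j=-\sum_kJ_{jk}b_k-\frac{i\gamma_j}2b_j .
\]
On any monomial, $\delta_1$ acts on one factor at a time and moves it by at
most one step. We differentiate the damped variable repeatedly, as is usual in
observability arguments, and cancel the fast on-site rotations at each stage.

\begin{lemma}\label{alg}
Let $s$ be a lossy site, $r(j)$ the distance from $j$ to $s$, and $\ell\ge1$.
There are an integer $p\ge\ell$, a polynomial $A$ and number-conserving
polynomials $Y_i$ such that
\begin{align}
h^\ell A&=\delta^pb_s+\sum_{i<p}Y_i\,\delta^ib_s,\label{A1}\\
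A&=(-1)^\ell\sum_{r(j)=\ell}(J^\ell)_{sj}(Ux_j)^{p-\ell}b_j+R\pmod h.\label{A2}
\end{align}
Every monomial of $R$, and of $Y_i$ modulo $h$, contains a site with $r<\ell$.
\end{lemma}

\begin{proof}
Set $A_0=b_s$ and
\[
A_{i+1}=h^{-1}\prod_m(\delta-U\,m\cdot x)\,A_i .
\]
Here $m\cdot x$ acts by left multiplication, and the product runs, in any
order, over $m=0$ and the charges present in $A_i$ modulo $h$. Modulo $h$,
$\delta$ multiplies the part of charge $m$ by $Um\cdot x$. Thus the product
annihilates $A_i$ modulo $h$, and $A_{i+1}$ is a polynomial. Take $A=A_\ell$
and let $p$ be the total number of factors. The Leibniz rule gives \eqref{A1}.

All terms that occur remove one particle, so none is constant. Call $h^kw$
\emph{admissible} if all sites of $w$ have $r\le k$. Call it \emph{negligible}
if, in addition, either $w$ contains a site with $r<k$, or $k<\ell$ and
$\deg w>1$. The span of each class is invariant under $\delta$. Indeed,
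$\delta_0$ introduces no new site, and it either raises $k$, or keeps $k$ and
all the sites while raising the degree. The map $h\delta_1$ raises $k$ by one
and moves one factor by at most one step. If $\deg w>1$, an unmoved factor
makes the result negligible.

Suppose that $i<\ell$ and that $h^iA_i$ consists of admissible terms. The
charges used in the next step are then supported in $\{r\le i\}$. Multiplying
an admissible term with $k\ge i$ by $x_j$ with $r(j)\le i$ gives only
negligible terms. By induction, $h^\ell A$ is admissible and differs from
$\delta^pb_s$ by negligible terms.

A non-negligible term of order $h^\ell$ in $\delta^pb_s$ arises only from
$\ell$ hops away from $s$, followed by $p-\ell$ applications of $\delta_0$.
Summing over the paths gives \eqref{A2}. Finally, $\delta x_j=0$ modulo $h$.
Hence each $Y_i$ is, modulo $h$, a polynomial without constant term in the
$x_j$ with $r(j)<\ell$.
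\end{proof}

We apply this to normalised $N$-particle vectors $\psi=\psi_N$ for which there
are real numbers $E=E_N$ with
\begin{equation}\label{quasi}
\|(K-E)\psi\|=O(N^{1/2-\ell}).
\end{equation}
Here and below, $N$ may run through any subsequence of the integers.

\begin{lemma}\label{est}
Assume \eqref{quasi} with $\ell\ge1$, and put
$\varepsilon=\|b_s\psi\|+N^{-\ell-1/2}$. For every fixed $k\ge0$,
\[
\|(\delta^kb_s)\psi\|\le C\varepsilon,\qquad
\|(\delta^kA)\psi\|\le CN^\ell\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $u_k=(\delta^kb_s)\psi$ and $\Omega=h(K-E)$. Then
\begin{equation}\label{rec}
u_{k+1}=-\Omega u_k+O(N^{-\ell-1/2}),\qquad \Omega^\dg=\Omega+ih\Lambda,
\end{equation}
and $h\Lambda$ is bounded. Put $y_k=\|u_k\|+\varepsilon$. Moving $\Omega$
across the scalar product $\av{\Omega u_k,u_{k+1}}$ gives
\[
y_{k+1}^2\le Cy_k(y_{k+1}+y_{k+2}).
\]
Now use \eqref{A1} with $\ell+1$ in place of $\ell$, and apply further powers
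of $\delta$. The left side is $O(h^{\ell+1})$. So for every sufficiently large
fixed $q$ we have $y_q\le Cy_*$, where $y_*=\max_{k<q}y_k$. It follows that
$y_{k+1}/y_*\le C(y_k/y_*)^{1/2}$ for $k\le q-2$. Since $y_k=y_*$ for some
$k<q$, this forces $y_*\le Cy_0\le2C\varepsilon$. The second estimate follows
by applying $\delta^k$ to \eqref{A1}.
\end{proof}

\subsection{Phase diffusion and the lower bounds}

The sum in \eqref{A2} can be small on $\psi$ through interference. We limit
this by commutators at unequal times. Write $X(t)=e^{iHt}Xe^{-iHt}$.

\begin{lemma}\label{comm}
Let $X,Y$ be monomials of charges $m,m'$, and let $|t|\le N^{-1/2}$. On states
with $N+O(1)$ particles, $[n_j(t),Y]=O(1)$ and
\[
[X(t),Y]=iUt\,(m\cdot m')\,e^{-iUt\,m\cdot n}XY+O(h+N|t|^3).
\]
\end{lemma}

\begin{proof}
Take $t\ge0$; negative times are treated in the same way. We use operator norms
on the states with at most $2N$ particles. Let $F_j=[b_j(t),Y]$,
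$\bar F_j=[b_j^\dg(t),Y]$ and $G_j=[n_j(t),Y]$. The Heisenberg equations give
\begin{align}
i\dot F_j&=Un_j(t)F_j+UG_jb_j(t)-\sum_kJ_{jk}F_k,\label{Feq}\\
-i\dot{\bar F}_j&=U\bar F_jn_j(t)+Ub_j^\dg(t)G_j-\sum_kJ_{jk}\bar F_k.\nonumber
\end{align}
Moreover, $\dot G_j$ is $N$ times a fixed linear combination of the operators
$b_i^\dg(t)F_k+\bar F_ib_k(t)$. The first terms on the right of the two
equations generate unitary factors and do not change norms. Let $f$ be the
largest norm of the $F_j,\bar F_j$, and $g$ that of the $G_j$. Then
\[
f(t)\le Ch+C\int_0^t(f+g),\qquad g(t)\le C+CN\int_0^tf .
\]
Gronwall's inequality for $\sqrt Nf+g$ gives $g\le C$. Consequently
$f\le C(h+t)$ and $G_j=-m_j'Y+O(t+Nt^2)$.

Next, $n_j(t)=n_j+O(Nt)$, and so $b_j(t)=e^{-iUtn_j}b_j+O(t+Nt^2)$. Inserting
these estimates into \eqref{Feq}, we find
\[
\frac{d}{dt}\big(e^{iUtn_j}F_j\big)=iUm_j'\,b_jY+O(h+t+Nt^2).
\]
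Since $F_j(0)=O(h)$ and $t^2\le h$, integration proves the claim for $X=b_j$.
Taking adjoints gives it for $b_j^\dg$. For a product we use the Leibniz rule.
Each commutator is $O(h+t)$, while replacing the other factors by their on-site
evolution and reordering costs a further factor $O(h+t+Nt^2)$. The resulting
error is $O(h+Nt^3)$.
\end{proof}

We also need an identity familiar from Tur\'an's power sum method \cite{Tu}.
Let $w_j$ and $z_j$ be diagonal in the Fock basis, with $z_j$ unitary, and
write $\prod_{j=1}^L(1-\zeta z_j^{-1})=\sum_ke_k\zeta^k$. Each $z_j$ is a root
and $e_0=1$. Hence
\begin{equation}\label{turan}
\sum_jw_j=-\sum_{k=1}^Le_k\sum_jw_jz_j^k,\qquad \|e_k\|\le2^L .
\end{equation}

Call a site $j$ \emph{empty} if $\av{x_j}\to0$ in $\psi_N$. A monomial
containing an empty site maps $\psi$ to $o(1)$. To see this, commute the factor
in question to the right and use $\|b_j^\dg\psi\|^2=\av{x_j}+h$.

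\begin{proposition}\label{P1}
Let $\ell\ge0$. If \eqref{quasi} holds and $\av\Lambda=o(N^{1/2-2\ell})$, then
all sites with $d(j)\le\ell$ are empty.
\end{proposition}

The scale $N^{-1/4}$ in the proof parallels the non-concentration scale for
Laplace quasimodes found by Burq and Zuily \cite{BZu}.

\begin{proof}
The case $\ell=0$ is immediate. Let $\ell\ge1$ and $d(j_0)=\ell$, and choose a
lossy site $s$ with $r(j_0)=\ell$. By induction, all sites with $r<\ell$ are
empty. Since $\|b_s\psi\|^2\le\av\Lambda/(\gamma_sN)$, Lemma~\ref{est} gives
$\|A\psi\|=o(N^{-1/4})$. Furthermore, $[A,A^\dg]=O(h)$ and
\begin{equation}\label{stat}
\|(H-E)\psi\|\le\|(K-E)\psi\|+C(N\av\Lambda)^{1/2}=o(1).
\end{equation}
Thus, for $0\le t\le N^{-1/2}$, each of $A$, $A^\dg$, $A(t)$ and $A^\dg(t)$
maps $\psi$ to a vector of norm $o(N^{-1/4})$.

Fix $0<\theta\le1/L$, and put $t_1=\theta N^{-1/2}$ and $z_j=e^{-iUt_1n_j}$.
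The four operators have bounded commutators with $n_j$, because $[n_j,A(t)]$ is
unitarily equivalent to $[n_j(-t),A]$. Their commutators with the $e_k^\dg$ of
\eqref{turan} are therefore $O(N^{-1/2})$. It follows that
\[
\av{\psi,e_k[A(t),A^\dg]\psi}
=\av{A^\dg(t)e_k^\dg\psi,A^\dg\psi}-\av{Ae_k^\dg\psi,A(t)\psi}=o(N^{-1/2}).
\]

Now evaluate the same commutator at $t=kt_1$, $1\le k\le L$, with
Lemma~\ref{comm} and \eqref{A2}. The terms from $R$ contain an empty site, and
the other terms have mutually orthogonal charges. Hence
\[
[A(t),A^\dg]\psi=-iUt\Big(\sum_jw_jz_j^k\psi+o(1)\Big)+O(h+Nt^3),
\]
where $w_j=((J^\ell)_{sj})^2(Ux_j)^{2(p-\ell)}x_j$ if $r(j)=\ell$, and $w_j=0$
otherwise. Dividing by $t$ and using \eqref{turan}, we obtain
$\limsup\sum_j\av{w_j}\le C\theta^2$, with $C$ independent of $\theta$. Let
$\theta\to0$. All $w_j$ are non-negative and $(J^\ell)_{sj_0}>0$, so $j_0$ is
empty.
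\end{proof}

\begin{proposition}\label{P2}
Assume \eqref{quasi} with $\ell=D$. Then:
\begin{enumerate}
\item[(a)] $\liminf N^{2D-1/2}\av\Lambda>0$;
\item[(b)] $\liminf N^{2D-1}\av\Lambda>0$ if no two remote sites are neighbours;
\item[(c)] $\liminf N^{2D-1}\av\Lambda\ge\kappa$ if there is only one remote site.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Otherwise, by Proposition~\ref{P1}, all sites are empty along a
subsequence. This contradicts $\sum_jx_j=1$.

\smallskip
(b) Suppose that $\av\Lambda=o(N^{1-2D})$ along a subsequence. Then
\eqref{stat} holds. By Proposition~\ref{P1} with $\ell=D-1$, all non-remote
sites are empty. In particular, every edge has an empty end.

Fix a remote site $v_0$ and a lossy site $s$ at distance $D$ from it. Put
$c_v=(J^D)_{sv}$; sums over $v$ run over the remote sites. Lemma~\ref{est} and
\eqref{A2} give $\sum_vc_vx_v^{p-D+k}b_v\psi=o(1)$ for every $k\ge0$. Let $g$
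be real and smooth, with $g(y)=0$ for $y\le4\eta$, where $\eta>0$. Define
\[
B_t=\sum_vc_v\,e^{iUtn_v}g(x_v)b_v .
\]
Polynomial approximation of $g(y)/y^{p-D}$ shows that $B_0\psi=o(1)$. We claim
that
\begin{equation}\label{Bt}
\|B_t\psi\|\le Ct^2+o(1)\qquad(0\le t\le1).
\end{equation}

To prove this we dress the number operator. Choose smooth real functions $f$
and $\chi$ with $f(y)=1/y$ for $y\ge\eta$, $\chi=1$ near $0$, and $\chi(y)=0$
for $y\ge\eta$. Put $g_v=g(x_v)\prod_{j:J_{vj}>0}\chi(x_j)$ and
\[
\tilde n=n_v+Q,\qquad
Q=-\frac1U\sum_jJ_{vj}\big(f(x_v-x_j)b_v^\dg b_j+\text{h.c.}\big).
\]
With $\phi(y)=1-yf(y)$, the formula for $\delta_0$ and $[V,Q]=O(1)$ give
\[
[H,\tilde n]=N\sum_jJ_{vj}\big(\phi(x_v-x_j)b_v^\dg b_j-\text{h.c.}\big)+O(1).
\]
Since $\phi(x_v-x_j)g_v=0$ for the neighbours $j$ of $v$, we have
$[H,\tilde n]g_v=O(1)$. Also $[\tilde n,g_v]=O(h)$, so
$[H,\tilde n]e^{i\sigma\tilde n}g_v=O(1)$ for bounded $\sigma$. Duhamel's
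formula then yields $[H,e^{iUt\tilde n}]g_v=O(t)$.

The derivative of $e^{iHt}e^{iUt\tilde n}g_vb_ve^{-iHt}\psi$ is
\[
ie^{iHt}\Big\{[H,e^{iUt\tilde n}]g_vb_v
+e^{iUt\tilde n}\big([V,g_vb_v]+UQg_vb_v\big)\Big\}e^{-iHt}\psi .
\]
Up to $O(h)$, every term in the round bracket is a bounded function of $x$
times a monomial containing an empty site. By \eqref{stat}, the derivative is
therefore $O(t)+o(1)$, uniformly for $t\le1$. Integration gives
\[
e^{iUt\tilde n}g_vb_v\psi=e^{-i(H-E)t}g_vb_v\psi+O(t^2)+o(1).
\]
The neighbours of $v$ are empty, so $Qe^{i\sigma n_v}g_vb_v\psi=o(1)$ uniformly
in $\sigma$. By Duhamel's formula we may thus replace $\tilde n$ by $n_v$. For
the same reason we may replace $g_v$ by $g(x_v)$. Summing with the coefficients
$c_v$ proves \eqref{Bt}.

Put $w_v=c_v^2g(x_v)^2x_v$. A direct calculation gives
\[
[B_t,B_0^\dg]=(1-e^{-iUt})\sum_vw_ve^{iUtn_v}+O(h).
\]
At $t=0$ this shows that $B_0^\dg\psi=o(1)$. Together with \eqref{Bt}, it then
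gives $\|\sum_vw_ve^{iUtn_v}\psi\|\le Ct+o(1)$ for small fixed $t>0$. Apply
\eqref{turan} with $z_j=e^{iUt_1n_j}$, and let first $N\to\infty$ and then
$t_1\to0$. We obtain $\av{w_{v_0}}\to0$. Since $g$ and $\eta$ were arbitrary,
$v_0$ is empty. Thus all sites are empty, which is impossible.

\smallskip
(c) We may assume that $\av\Lambda=O(N^{1-2D})$. By Proposition~\ref{P1}, all
sites other than the remote site $v$ are empty. Put $\xi=b_v\psi$. Then
$\|\xi\|\to1$ and
\[
-\Omega^\dg\xi=(\delta b_v)\psi+o(1)=U\xi+o(1).
\]
Let $s$ be a lossy site at distance $D$ from $v$. Lemma~\ref{est} gives
$u_k=O(h^D)$, so \eqref{rec} implies
$\av{\xi,u_{k+1}}=U\av{\xi,u_k}+o(h^D)$. By Lemma~\ref{alg},
$Y_i^\dg\xi=o(1)$. Hence \eqref{A1} yields
\[
h^D\av{\xi,A\psi}=U^p\av{\xi,b_s\psi}+o(h^D).
\]
On the other hand, \eqref{A2} gives
$\av{\xi,A\psi}\to(-1)^D(J^D)_{sv}U^{p-D}$. Therefore
\[
\liminf N^D\|b_s\psi\|\ge|U|^{-D}(J^D)_{sv}.
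\]
For lossy sites farther from $v$, the right side is zero. Inserting these
bounds into $\av\Lambda=N\sum_s\gamma_s\|b_s\psi\|^2$ proves (c).
\end{proof}

\subsection{The breather states}

For the upper bounds we first construct approximate eigenvectors.

\begin{lemma}\label{breather}
Let $v$ be remote, fix an integer $\mu\ge4D+2$, and put $E_0=UN(N-1)/2$. For
large $N$ there are numbers $z_N=E_0+O(1)$ and unit vectors $\varphi_N$, within
$O(N^{-1/2})$ of the Fock state with $n_v=N$, such that
\[
\|(K-z_N)\varphi_N\|=O(N^{(1-\mu)/2}),\qquad
\tilde\Gamma_N:=-2\Im z_N=(\kappa_v+O(h))N^{1-2D}.
\]
The projectors $\sigma_N=|\varphi_N\rangle\langle\varphi_N|$ satisfy, in trace
norm,
\begin{equation}\label{jump}
\|\mathcal L\sigma_N-\tilde\Gamma_N(\sigma_{N-1}-\sigma_N)\|_1=O(N^{-1/2-2D}).
\end{equation}
\end{lemma}

\begin{proof}
Let $K'$ be the compression of $K$ to the states with
$\hat k=\sum_{j\ne v}n_j\le\mu$. Labelled by the occupations outside $v$, these
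states span a space independent of $N$. On it, $H_0=E_0-UN\hat k+O(1)$. Let
$r_j$ be the distance from $j$ to $v$, and put
$W_N=N^{-\sum_{j\ne v}(r_j-1/2)n_j}$. Then
\[
hW_N^{-1}(K'-E_0)W_N=-U\hat k-\sum_{r_j=1}J_{jv}a_j^\dg
-\sum_{r_j=r_i+1\ge2}J_{ji}a_j^\dg a_i+O(h).
\]
The limiting matrix is triangular, and $0$ is an algebraically simple
eigenvalue. Its eigenvector $u$ is the truncation of
$\exp(\sum_{j\ne v}\alpha_ja_j^\dg)|0\rangle$, where
\[
\alpha_j=(-U)^{-r_j}(J^{r_j})_{jv}.
\]
Indeed, $\alpha_v=1$ and $U\alpha_j+\sum_{r_i=r_j-1}J_{ji}\alpha_i=0$ for
$j\ne v$. Finite-dimensional perturbation theory gives an eigenvalue $O(h)$ and
an eigenvector $u_N=u+O(h)$ with vacuum component $1$.

Let $\varphi_N$ be the normalised vector $W_Nu_N$, and let $z_N$ be its
eigenvalue under $K'$. Its component with $\hat k=k$ is $O(N^{-k/2})$. The
residual $(K-z_N)\varphi_N$ comes only from hopping out of $v$ at $k=\mu$,
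which gives the stated bound.

Next, $a_sW_N=N^{1/2-r_s}W_Na_s$, and $a_su=\alpha_su$ except at $\hat k=\mu$.
All entries of $W_N$ other than the vacuum entry are at most $N^{-1/2}$, and
$W_{N-1}=W_N(1+O(h))$. Matching the vacuum components, we obtain
\[
a_s\varphi_N=N^{1/2-r_s}\big(\lambda_s\varphi_{N-1}+O(N^{-3/2})\big),\qquad
\lambda_s=\alpha_s+O(h).
\]
All lossy sites have $r_s\ge D$, and
$\tilde\Gamma_N=\av{\varphi_N,\Lambda\varphi_N}$. This gives the formula for
$\tilde\Gamma_N$. It also shows that $\sum_s\gamma_sa_s\sigma_Na_s^\dg$ is a
multiple of $\sigma_{N-1}$ up to $O(N^{-1/2-2D})$. Taking the trace identifies
the multiple as $\tilde\Gamma_N$, up to the same error, and \eqref{jump}
follows.
\end{proof}

Since $K$ is not normal, an approximate eigenvalue need not be close to a true
one. The next lemma closes this gap. It is in the spirit of the passage from
quasimodes to resonances in \cite{TZ}.

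\begin{lemma}\label{true}
Let $T$ be a matrix with $\Im\av{\psi,T\psi}\le0$ for all $\psi$. Suppose that
$\|T\psi\|\ge5\|\psi\|$ on a subspace of codimension at most $q$. There are
$C,a,\epsilon_0>0$, depending only on $q$, with the following property. If
$|z|\le1/2$ and $\|(T-z)\varphi\|\le\epsilon\le\epsilon_0$ for a unit vector
$\varphi$, then $T$ has an eigenvalue within $C\epsilon^a$ of $z$.
\end{lemma}

\begin{proof}
The resolvent $R=(T-i)^{-1}$ has norm at most $1$, and norm at most $1/4$ on a
subspace of codimension at most $q$. So $R=R_0+F$ with $\|R_0\|\le1/4$,
$\|F\|\le1$ and $\operatorname{rank}F\le q$. The function
\[
f(\zeta)=\det\big[(1-\zeta R_0)^{-1}(1-\zeta R)\big]
=\det\big[1-\zeta(1-\zeta R_0)^{-1}F\big]
\]
is analytic and bounded by $13^q$ on $|\zeta|\le3$, and $f(0)=1$. It vanishes
exactly when $i+\zeta$ is an eigenvalue of $T$.

At $\zeta_0=z-i$ we have $(1-\zeta_0R)\varphi=R(T-z)\varphi$. The matrix in the
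determinant thus has a singular value at most $2\epsilon$. At most $q$ of its
singular values exceed $1$, so $|f(\zeta_0)|\le C\epsilon$.

By Jensen's formula, the number of zeros $\zeta_j$ in $|\zeta|\le5/2$ is
bounded in terms of $q$. The quotient $f/\prod_j(\zeta-\zeta_j)$ is bounded by
the maximum principle, has no zeros in that disc, and is bounded below in
modulus at $0$. By Harnack's inequality it is bounded below at $\zeta_0$. Hence
$\prod_j|\zeta_0-\zeta_j|\le C\epsilon$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(a)--(c)]
Let $P=\sum_{i<j}n_in_j$, so that $H_0=E_0-UP$. We have $P\ge N-1$ on the
orthogonal complement of the $L$ Fock states with all particles in one well.
From $\|a_i^\dg a_j\psi\|^2=\av{n_j(n_i+1)}$ we get
$|\av V|\le C(\av P+N)^{1/2}$ for unit vectors. Thus $T=K-\Re z_N$ satisfies
$|\Re\av T|\ge cN$ on this complement, and Lemma~\ref{true} applies with $q=L$.
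The exponent $a$ does not depend on $\mu$. For large $\mu$, therefore, $K$ has
an eigenvalue within $N^{-2D}$ of $z_N$. Choosing $v$ with $\kappa_v=\kappa$
gives the upper bound.

An eigenvector with eigenvalue $E-i\Gamma/2$ has $\|(K-E)\psi\|=\Gamma/2$ and
$\av\Lambda=\Gamma$. For $\Gamma=\Gamma_1=O(N^{1-2D})$, condition \eqref{quasi}
holds with $\ell=D$, and Proposition~\ref{P2} gives the three lower bounds. The
last assertion of (c) is Proposition~\ref{P1} with $\ell=D-1$.
\end{proof}

\subsection{A state more stable than the breather}

On the triangle with one leaky site, studied for repulsive interactions in
\cite{KWW}, the two remote wells are neighbours. For $U<0$ their relative phase
can lock at $\pi$, which suppresses the loss.

\begin{proof}[Proof of Theorem~\ref{T1}(d)]
Only the upper bound remains. Label the lossy site by $0$ and the others by
$1,2$. Put $\eta=N^{-1/4}$, and write the amplitude of a Fock state as
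$(-1)^{n_2}u_k(y)$, with $k=n_0$ and $y=\eta(n_1-n_2)$. Then
\begin{align*}
H_0&=\tfrac U4N^2-\tfrac U2N-\tfrac U2Nk+\tfrac{3U}4k^2+\tfrac U4\eta^{-2}y^2,\\
(Vu)_k(y)&=\sqrt{n_1(n_2+1)}\,u_k(y-2\eta)+\sqrt{n_2(n_1+1)}\,u_k(y+2\eta)\\
&\quad-\sqrt k\,\big[\sqrt{n_1+1}\,u_{k-1}(y+\eta)-\sqrt{n_2+1}\,u_{k-1}(y-\eta)\big]\\
&\quad-\sqrt{k+1}\,\big[\sqrt{n_1}\,u_{k+1}(y-\eta)-\sqrt{n_2}\,u_{k+1}(y+\eta)\big],
\end{align*}
where $n_{1,2}=(\eta^{-4}-k\pm y/\eta)/2$. In each square bracket the terms of
order $\eta^{-2}$ cancel. With $E_*=UN^2/4-UN/2+N$, Taylor expansion gives
\[
\eta^2(K-E_*)\sim\frac{|U|k}{2\eta^2}+T_0+\sum_{i\ge1}\eta^iT_i,\qquad
T_0=2\partial_y^2-\frac{|U|}4y^2 .
\]
The $T_i$ are differential operators with coefficients polynomial in $y$, and
they change $k$ by at most one. The largest eigenvalue $\lambda_0$ of $T_0$ is
simple, with a Gaussian eigenfunction $G$.

We solve the eigenvalue equation in formal series $u=\sum\eta^iu^{(i)}$ and
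$\lambda=\sum\eta^i\lambda_i$, starting from $u_0^{(0)}=G$. For $k\ge1$ it
reads
\[
\tfrac12|U|k\,u_k=\eta^2\Big[\Big(\lambda-T_0-\sum_{i\ge1}\eta^iT_i\Big)u\Big]_k .
\]
This determines $u_k^{(i)}$ from lower orders and shows that $u_k=O(\eta^3)$.
For $k=0$, the equation is $(T_0-\lambda_0)u_0^{(i)}=\lambda_iG$ plus known
terms. We choose $\lambda_i$ to cancel the component along $G$ and solve in
Hermite functions. At each order only finitely many $k$ occur, and all
components are polynomials times $G$.

Truncate the series, restrict it to the Fock lattice and normalise. Taylor's
theorem controls the remainder for $|y|\le N^{1/4}$, and the Gaussian makes the
remaining region negligible. We obtain a unit vector $\varphi$ and a number
$z=E_*+O(N^{1/2})$ such that $\|(K-z)\varphi\|$ is smaller than any prescribed
power of $1/N$. Moreover, $\av{\varphi,\Lambda\varphi}=O(\eta^6)$, and hence
$\Im z=O(N^{-3/2})$.

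It remains to check the hypothesis of Lemma~\ref{true} for
$T=20(K-\Re z)/\gamma$. Suppose that $\|\psi\|=1$ and $\|T\psi\|<5$. The
imaginary part of $\av T$ gives $\av{n_0}\le1/2$. So the component $\xi$ of
$\psi$ with $n_0=0$ has $\|\xi\|^2\ge1/2$. The compression of $K$ to $n_0=0$ is
\[
E_*-\tfrac14|U|(n_1-n_2)^2-(a_1+a_2)^\dg(a_1+a_2),
\]
and its coupling to $n_0=1$ has norm $O(N^{1/2})$. The scalar product of
$T\psi$ with $\xi$ therefore gives
\[
\|(n_1-n_2)\xi\|^2+\|(a_1+a_2)\xi\|^2\le CN^{1/2}.
\]
For large $N$, this $C$ is independent of the order of truncation.

Write $\xi(n,N-n)=(-1)^nw(n)$. The weight of $w$ outside the window
$|2n-N|\le RN^{1/4}$ is at most $C/R^2$. We also have
\[
\|(a_1+a_2)\xi\|^2=\sum_n\big|\sqrt{n+1}\,w(n+1)-\sqrt{N-n}\,w(n)\big|^2 .
\]
For fixed $R$ and large $N$, it follows that
$\sum|w(n+1)-w(n)|^2\le CN^{-1/2}$ within the window. Now require $w$ to vanish
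on a grid of spacing $\lceil N^{1/4}/R\rceil$ in the window. These are $O(R^2)$
linear conditions on $\psi$. By the Cauchy-Schwarz inequality between grid
points, the weight in the window is then also at most $C/R^2$. For large fixed
$R$ this contradicts $\|\xi\|^2\ge1/2$.

Thus Lemma~\ref{true} applies with a fixed $q$. For a sufficiently high order
of truncation it gives an eigenvalue within $N^{-2}$ of $z$.
\end{proof}

\subsection{Evolution under the Master equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $0<\kappa''<\kappa'<\kappa$. For all large $n$, all real $E$ and all
$n$-particle vectors $\psi$,
\begin{equation}\label{hautus}
\av{\psi,\Lambda\psi}+\kappa'\|(K-E)\psi\|^2\ge\kappa'n^{1-2D}\|\psi\|^2 .
\end{equation}
Indeed, a sequence of normalised counterexamples would satisfy \eqref{quasi}
with $\ell=D$ and contradict Proposition~\ref{P2}(c).

We pass to the time domain by the Fourier argument of \cite{BZw}. Let
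$\psi(t)=e^{-iKt}\psi$ with $\|\psi\|=1$, and let $S(t)=\|\psi(t)\|^2$, so that
$\dot S=-\av{\psi(t),\Lambda\psi(t)}$. Put $t_n=n^{D-1/4}$ and
$t_n'=n^{D-1/2}$. Let $\chi$ be the trapezoidal function of height one on
$[0,t_n]$, with ramps of length $t_n'$. We have
\[
(K-E)\int e^{iEt}\chi(t)\psi(t)\,dt=-i\int e^{iEt}\dot\chi(t)\psi(t)\,dt .
\]
Applying \eqref{hautus} to the integral on the left and using Plancherel's
theorem gives
\[
1-S(t_n)+2\kappa'/t_n'\ge\kappa'n^{1-2D}(t_n-2t_n')S(t_n).
\]
Here $n^{1-2D}t_n\to0$, $t_n'=o(t_n)$ and $1/t_n'=o(n^{1-2D}t_n)$. Hence
$S(t_n)\le\exp(-\kappa''n^{1-2D}t_n)$ for large $n$. Iterating, we obtain
\[
\|e^{-iKt}\|^2\le\exp\big(-\kappa''n^{1-2D}(t-t_n)\big)
\]
in the $n$-particle sector.

In the quantum jump representation of \eqref{master}, $S(t)$ is the probability
that no particle is lost during a time $t$ \cite{BP}. Conditionally on the
past, the time spent with $n$ particles is therefore stochastically dominated
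by $t_n$ plus an exponential variable of mean $n^{2D-1}/\kappa''$. For $0<y<1$,
the time needed to reach $\lfloor yN\rfloor$ particles is dominated by a sum of
independent such variables. This sum has mean
\[
\frac{1-y^{2D}}{2D\kappa''}N^{2D}+o(N^{2D})
\]
and variance $O(N^{4D-1})$. Chebyshev's inequality, with $\kappa''$ close to
$\kappa$, proves the first assertion. It also proves the second one for
$\tau\ge1$.

Now let $\tau<1$ and $0<y<\nu(\tau)$. Let $p_n(t)$ be the law of the pure death
process that starts at $N$, has the rates $\tilde\Gamma_n$ of
Lemma~\ref{breather}, and is killed when it falls below $yN$. The same mean and
variance calculation shows that, with probability tending to one, it is alive
at time $\tau T_N$ and has the value $(\nu(\tau)+o(1))N$.

The initial Fock state is within $O(N^{-1/2})$ of $\sigma_N$ in trace norm, and
$e^{t\mathcal L}$ is a contraction in this norm. Duhamel's formula and
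\eqref{jump} give
\[
\Big\|\rho(t)-\sum_{n\ge yN}p_n(t)\sigma_n\Big\|_1
\le CN^{-1/2}+CtN^{-1/2-2D}+\operatorname{Prob}[\text{killed by time }t].
\]
At $t=\tau T_N$ the right side tends to zero. Since $\sigma_n$ has exactly $n$
particles, the second assertion follows.
\end{proof}

\section{Conclusions}

We have shown that the geometry of the losses controls the most stable states
of an interacting Bose gas on a finite lattice. With a single remote well, the
breather found numerically in \cite{WPK} is the most stable state on any
lattice. Its rate is $\kappa N^{1-2D}$ and its lifetime is
$N^{2D}/(2D\kappa)$, both to leading order. With several remote wells,
interference can lower the order of the rate only if two of them are
neighbours, and then by at most a factor $N^{-1/2}$. In particular, no dark
state exists at large $N$, in contrast to the mean-field theory.

The results concern a fixed lattice and fixed $U$. They do not describe the
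crossover at $UN$ of order $J$, and the constants $c$ in the lower bounds are
not explicit. We have shown that the lower exponent is attained for $D=1$. The
exact order for general lattices with neighbouring remote wells remains open.

\end{document}
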